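\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hw}{\widehat w}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bP}{\overline\Phi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{Minimum Norm Interpolation via a Change of Measure:\\ The Role of Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the mean squared error of the minimum $\ell_p$-norm interpolator, including its leading constant, when the covariates have i.i.d.\ sub-Gaussian entries, the noise is Gaussian, and the signal is sparse. The formula holds uniformly over $p\in[1,2]$ when $d/n\to\infty$ and $\log d=o(n^{1/3})$, and it does not depend on the law of the entries. For $q=p/(p-1)\le\log(d/n)$, fitting the noise costs an error of order $2^qn/(qd)$. The rate changes from polynomial to logarithmic at $q=2\log(d/n)$. This sharpens the $\ell_p$ theorem of Kur and Bizeul and extends it to $p=1$. In particular, basis pursuit overfits benignly under Rademacher covariates, with error $(1+o(1))/\log(d/n)$. For pure noise and symmetric entries we prove this last formula whenever $d/n\to\infty$ and $\log d=o(n/\log n)$, and we show that it can fail once $\log d\ge n/\log n$.
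\end{abstract}

\section{Introduction}

An estimator that fits noisy data exactly can still predict well. In linear regression with $n$ samples and $d\gg n$ features, this is well understood for the $\ell_2$ minimum-norm interpolator (MNI), which has a closed form \cite{BLLT}. With isotropic covariates, however, the $\ell_2$-MNI loses the signal, and one is led to the $\ell_p$-MNI with $p<2$. We write $q=p/(p-1)$ throughout.

For Gaussian covariates, the main tool has been the convex Gaussian minimax theorem \cite{KZSS}. Donhauser, Ruggeri, Stojanovic and Yang \cite{DRSY} treated $p\ge1+C/\log\log d$. Their upper and lower bounds on the contribution of the noise differ by a factor exponential in $q$. For $p=1$, Wang, Donhauser and Yang \cite{WDY} proved that the error is $(1+o(1))/\log(d/n)$ when $n\log^2n\lesssim d\le\exp(cn^{1/5})$. They observed the same rate in simulations with Rademacher covariates. Kur and Pathak \cite{KP} refined the Gaussian expansion by geometric methods.

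The closest work to ours is that of Kur and Bizeul \cite{KB}. They consider i.i.d.\ symmetric sub-Gaussian entries, Gaussian noise and $p\ge1+C/\log d$. Their Theorem~4 bounds the noise error $T_2=\E_X\operatorname{Var}_\xi(\hw\mid X)$ by
\begin{equation}\label{eq:KB}
T_2\lesssim\Big[(Cq)^{q-1}+\frac{n}{d\log(d/n)}\big(CL_{\rm cc}^2\log d\big)^{q-1}\Big]\frac nd ,
\end{equation}
where $L_{\rm cc}$ is a convex concentration constant. For Gaussian entries they place $T_2$ between $C_1^{q-1}n/d$ and $C_2^{q-1}n/d$. Their Corollary~1 bounds the remaining part of the error by $d^{2p-2}/n^p$, up to logarithmic factors.

Two later papers allow more general distributions. Adamczak, Lecu\'e, Shang and Strzelecka \cite{ALSS} prove upper bounds for each $p>1$ under weak moment assumptions, with constants that depend on $p$. Barzilai and Shamir \cite{BS} prove benign overfitting for fixed $p>1$ and sub-Gaussian data. They also show that the $\ell_1$-MNI can fail for scaled Rademacher covariates, with $d>2n2^n$ and a suitably chosen noise. We address two questions left by these works:
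\begin{enumerate}
\item What is the exact error as a function of $p$, and is it the same for all sub-Gaussian entries?
\item Is the $\ell_1$-MNI consistent for non-Gaussian covariates in subexponential dimension?
\end{enumerate}

\paragraph{Organization:} The rest of this section sets up the model. Section~\ref{s:pre} collects the tools that we quote, and Section~\ref{s:main} states the results. Sections~\ref{s:disc} and~\ref{s:open} contain a discussion and open problems. Section~\ref{s:ideas} explains the method, and Section~\ref{s:proofs} gives the proofs.

\paragraph{Notation:} We write $|\cdot|$ for the Euclidean norm and set
\[
L=\log(d/n),\qquad \ell=\log L,\qquad b=p-1,\qquad \psi(x)=\operatorname{sgn}(x)|x|^b,
\]
with $q=\infty$ when $p=1$. The variable $G$ is standard normal, with density $\varphi$ and upper tail $\bP$. The constants $C,c>0$ may change from line to line. They, and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on the sub-Gaussian constant $K$ below. Limits are taken as $n\to\infty$. The parameters $d$, $p$, $w_*$ and the law of the entries may all vary with $n$, while $K$ is fixed.

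\subsection{Minimum-Norm Interpolator}

Let $X$ be an $n\times d$ matrix with columns $a_1,\dots,a_d$. Its entries are i.i.d., with mean zero and variance one, and satisfy
\[
\Lambda(x):=\log\E e^{xX_{11}}\le K^2x^2/2\qquad(x\in\R).
\]
We observe $Y=Xw_*+\xi$, where $\xi\sim N(0,I_n)$ is independent of $X$. The signal has support $S$, of size $k$. The $\ell_p$-MNI is any measurable choice of
\[
\hw\in\operatorname{argmin}\{\|w\|_p:Xw=Y\}.
\]
A discrete matrix can be rank deficient, so we compute expectations on the event
\[
\Omega=\{\sigma_{\min}(X)\ge\sqrt d/2\}.
\]
For $d\ge Cn$ it has probability at least $1-2e^{-cd}$. On $\Omega$, comparison with the $\ell_2$-MNI gives
\begin{equation}\label{eq:crude}
|\hw|\le\|\hw\|_p\le\sqrt d\,|w_*|+2|\xi|.
\end{equation}

\subsection{A scalar model}

For $\theta>0$ let $\eta_\theta(x)=\operatorname{argmin}_t\{(t-x)^2/2+\theta|t|^p/p\}$. The map $\theta\mapsto\E[G\eta_\theta(G)]$ decreases continuously from $1$ to $0$. Define $\kappa$ by
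\begin{equation}\label{eq:kappa}
\E[G\eta_\kappa(G)]=n/d .
\end{equation}
The noise term, the signal term and the shrinkage parameter are
\[
\cN=\frac dn\E\eta_\kappa(G)^2,\qquad
\cS=\frac1n\sum_{j\in S}\E\big(\eta_\kappa(\sqrt n\,w_{*j}+G)-\sqrt n\,w_{*j}\big)^2,\qquad
B^2=\kappa^2n^{p-2}\sum_{j\in S}|w_{*j}|^{2p-2}.
\]
This is the small-error form of the state evolution equations, which are known for Gaussian designs with $d\asymp n$ \cite{BM,LW}.

\subsection{Overview of Contributions}
\begin{itemize}
\item Theorem~\ref{t:main} shows that the error is asymptotically $\cN+\cS$ for every $p\in[1,2]$. It needs neither symmetry nor convex concentration.
\item Corollary~\ref{c:noise} evaluates $\cN$. For $q\le L$, it replaces the bracket in \eqref{eq:KB} by an exact constant of order $2^q/q$. Corollary~\ref{c:signal} gives the total error with no logarithmic loss.
\item Theorem~\ref{t:bp} finds, up to the constant in the exponent, the range of $d$ in which the noise error of basis pursuit is universal over symmetric entries.
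\end{itemize}

\section{Additional Preliminaries}\label{s:pre}

Besides the Berry--Esseen, Bernstein and Chernoff inequalities, we use two published results.

\begin{fact}[{\cite[Sections 4.6, 8.7, 9.1]{Ver}, \cite{LMPV}}]\label{f:mat}
Let $M$ be an $n\times m$ matrix with independent, centered, variance-one, $K$-sub-Gaussian entries, and let $x\ge0$. Each of the following holds with probability at least $1-2e^{-x^2}$.
\begin{enumerate}
\item[(a)] If $m\le n$, all singular values of $M$ lie within $C(\sqrt m+x)$ of $\sqrt n$.
\item[(b)] $\sup_{|y|=1}\|My\|_3\le C(n^{1/3}+\sqrt m+x)$.
\item[(c)] For a fixed $\mathcal T\subset B_2^m$ and $g\sim N(0,I_m)$,
$\ \sup_{y\in\mathcal T}\big||My|-\sqrt n|y|\big|\le C\big(\E\sup_{y\in\mathcal T}\ip{g,y}+x\big)$.
\end{enumerate}
\end{fact}

The second is the relative Vapnik--Chervonenkis inequality \cite[Theorem 5.1]{BBL}, applied to half-spaces.

\begin{fact}\label{f:vc}
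Take $d'\in[d/2,d]$ i.i.d.\ points in $\R^n$, with $L$ large. With probability at least $1-e^{-n}$, every half-space of probability $P$ contains at least $d'P-C\sqrt{nLd'P}$ of them. In particular, if $P\ge L^3e^{-L}$, it contains at least $(1-C/L)d'P\ge n$ of them.
\end{fact}

We also need some elementary properties of $\Lambda$. Under the law tilted by $e^{xX_{11}}$, the third absolute moment of $X_{11}$ is at most $C(1+|x|)^3$. To see this, split the expectation at $|X_{11}|=C(1+|x|)$ and use $\Lambda\ge0$. Taylor's formula on $[-1,1]$, and this moment bound elsewhere, give
\begin{equation}\label{eq:Lam}
|\Lambda(x)-x^2/2|\le C|x|^3,\qquad|\Lambda'(x)-x|\le Cx^2,\qquad|\Lambda''(x)-1|\le C(|x|+x^2).
\end{equation}
The function $\Lambda$ is convex, and $\Lambda''\ge1/2$ near $0$. Hence, for $\alpha,\gamma\in\R^n$ with $\|\alpha\|_\infty\le c$,
\begin{equation}\label{eq:breg}
\sum_i\big[\Lambda(\alpha_i+\gamma_i)-\Lambda(\alpha_i)-\Lambda'(\alpha_i)\gamma_i\big]\ge c\sum_i\min(\gamma_i^2,|\gamma_i|)\ge c(|\gamma|-1).
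\end{equation}
The last step uses the subadditivity of $t\mapsto\min(t,\sqrt t)$.

\section{Main Results}\label{s:main}

\begin{theorem}[Exact error]\label{t:main}
Let $p\in[1,2]$, $d/n\to\infty$ and $\log d=o(n^{1/3})$. Assume that $k\le n/L^3$, or that $q\ge2L$ and $k\le n/L^2$. Assume also that $|w_*|\le d$ and $B\to0$. Then
\[
\E\big[|\hw_{S^c}|^2\one_\Omega\big]=(1+o(1))\,\cN,\qquad
\E\big[|(\hw-w_*)_S|^2\one_\Omega\big]=(1+o(1))\,\cS+o(k/n).
\]
\end{theorem}

When $w_*=0$ and $\hw$ is odd in $\xi$, which is automatic for $p>1$, the first quantity is the noise error $T_2$ on $\Omega$. It has three regimes.

\begin{corollary}\label{c:noise}
Let $d/n\to\infty$ and $\alpha_0=2/\log(2e)\approx1.18$.
\begin{enumerate}
\item[(i)] If $\limsup q/L<\alpha_0$, then
$\displaystyle\cN=(1+o(1))\frac{\E|G|^{2q-2}}{(\E|G|^q)^2}\cdot\frac nd\asymp\frac{2^q}{q}\cdot\frac nd$.
\item[(ii)] If $q/L\to\alpha\in[\alpha_0,2]$, then $\cN=(n/d)^{\frac\alpha2e^{2/\alpha-1}-1+o(1)}$.
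\item[(iii)] If $q/L\to\alpha\in(2,\infty]$, then $\cN=(1+o(1))(1-2/\alpha)/L$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c:signal}
In Theorem~\ref{t:main}, suppose also that $\kappa(\sqrt n|w_{*j}|)^{p-2}\to0$ uniformly over $j\in S$. Then $\E[|\hw-w_*|^2\one_\Omega]=(1+o(1))(\cN+B^2)$. In particular:
\begin{enumerate}
\item[(i)] If $w_*=e_1$, $q\le L$ and $(d\,\E|G|^q)^{2p-2}=o(n^p)$, then
\[
\E\big[|\hw-w_*|^2\one_\Omega\big]=(1+o(1))\left(\frac{\E|G|^{2q-2}}{(\E|G|^q)^2}\cdot\frac nd+\frac{(d\,\E|G|^q)^{2p-2}}{n^p}\right).
\]
\item[(ii)] If $p=1$, $k\le n/L^2$ and $\min_{j\in S}|w_{*j}|\gg\sqrt{L/n}$, then
\[
\E\big[|\hw-w_*|^2\one_\Omega\big]=(1+o(1))\Big(\frac1L+\frac{2kL}n\Big).
\]
\end{enumerate}
\end{corollary}

For basis pursuit on pure noise, the dimension can be much larger.

\begin{theorem}[The range of basis pursuit]\label{t:bp}
Let $p=1$ and $w_*=0$, and assume that the entries are symmetric. If $d/n\to\infty$ and $\log d=o(n/\log n)$, then
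\[
\E\big[|\hw|^2\one_\Omega\big]=\frac{1+o(1)}{\log(d/n)} .
\]
If the entries are Rademacher and $\log d\ge n/\log n$, then this formula fails whenever $\hw$ is chosen with at most $n$ nonzero entries. Such a choice always exists, and its error is at least $(2-o(1))/\log(d/n)$.
\end{theorem}

\subsubsection*{Remarks}
\begin{remark}
The sequences in Theorem~\ref{t:main} are arbitrary, so the estimate is uniform. For $w_*=0$, the relative error is at most any given $\gamma>0$ for all $p\in[1,2]$, provided that $C(\gamma,K)n\le d\le\exp(n^{1/3}/C(\gamma,K))$.
\end{remark}

\begin{remark}
The condition $B\to0$ is a form of the inductive bias assumption of \cite{KB}. For $w_*=e_1$, Lemma~\ref{l:reg} shows that $1/B$ is asymptotic to the $p$-th power of the norm needed to interpolate pure noise. For $p=1$, the condition follows from $k\le n/L^2$.
\end{remark}

\section{Discussion}\label{s:disc}

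\subsection{The two transitions}
Paouris, Valettas and Zinn \cite{PVZ} found the factor $2^q/q$ in the variance of the $\ell_q^d$ norm of a Gaussian vector. Lytova and Tikhomirov \cite{LT} showed that this variance has transitions at $q=\alpha_0\log d$ and $q=2\log d$. Corollary~\ref{c:noise} has the same transitions, with $d/n$ in place of $d$. This makes precise the analogy with \cite{PVZ} drawn in \cite{KB}.

\subsection{The noise error in the presence of a signal}
When $w_*\ne0$, Theorem~\ref{t:main} splits the error by coordinates instead of isolating $T_2$. The reason is that $T_2$ then includes the variance on $S$, which can exceed $n/d$. Take $w_*=te_1$, a fixed $q>4$, and $n^2\ll d\ll n^{q/2}$, and put $m(t)=\E[\hw_1\one_\Omega]$. Theorem~\ref{t:main} gives $m(2)-m(1)\to1$. On the other hand, $m'(t)=\E[\hw_1\ip{a_1,\xi}\one_\Omega]\le\sqrt{nT_2}$. So $T_2\ge(1-o(1))/n$ for some $t\in[1,2]$. For nonzero signals, a bound such as \eqref{eq:KB} therefore needs an additional term of order $1/n$.

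\subsection{Limitations}
Our results concern expectations, whereas \cite{WDY,KP} give high-probability estimates with explicit remainders. We assume i.i.d.\ entries and Gaussian noise, as does \cite{KB}; the upper bounds of \cite{ALSS,BS} need less. The bound \eqref{eq:KB} imposes no upper limit on $d$, and Theorem~\ref{t:main} does. The counterexample of \cite{BS} is consistent with our results, since its dimension is exponential in $n$.

\section{Open Problems}\label{s:open}
\begin{itemize}
\item The exponent $1/3$ in Theorem~\ref{t:main} comes from Cram\'er's range of Gaussian approximation, and we do not claim that it is optimal. Does the theorem hold for $\log d=o(\sqrt n)$?
\item Does Theorem~\ref{t:bp} extend to sparse signals and to asymmetric entries?
\item Does the formula for basis pursuit hold when both the covariates and the noise are discrete?
\end{itemize}

\section{Proof Ideas}\label{s:ideas}

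Take $w_*=0$ and remove the column $a=a_j$. Let $\lambda(\zeta)$ be the dual solution of the remaining problem with data $\zeta$. By convexity, up to ties,
\[
\hw_j>t\iff\ip{a,\lambda(\xi-ta)}>t^{p-1}\qquad(t>0).
\]
The dual vector still depends on $a$, but only through a translation of the Gaussian noise. A change of measure removes this dependence exactly:
\[
\P(\hw_j>t)=\E\Big[e^{-t\ip{a,\xi}-t^2|a|^2/2};\ \ip{a,\lambda(\xi)}>t^{p-1}\Big].
\]
Now $a$ is independent of $\xi$ and $\lambda(\xi)$, and the weight is a product over its coordinates. We are left with a moderate deviation problem for a sum of independent variables.

To solve it, we show that $\lambda(\xi)$ is nearly parallel to $\xi$, and we estimate its length. When $q$ is near or above $2L$, these estimates determine the tail of $\hw_j$ only up to a large factor. That factor is, however, nearly independent of $t$. We identify it from the known value of $\|\hw\|_p^p$.

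Several ingredients are borrowed. Leave-one-out arguments are standard when $d\asymp n$ \cite{EK,HS}, and columns are also deleted in \cite{KB}. The separation of signal and noise coordinates appears in \cite{KB,ALSS,BS}, and \cite{BS} applies a central limit theorem to the dual problem. The tilting argument is Cram\'er's \cite{Pet}. The inclusion \eqref{eq:quot} is a version of the quotient property \cite{LPRT,Woj}.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}

Call a quantity \emph{negligible} if it is $O(d^{-A})$ for every fixed $A$, and call an event negligible if its probability is. Set $h=(\hw-w_*)\one_\Omega$. By \eqref{eq:crude}, negligible events make negligible contributions to the moments of $h$. By \eqref{eq:kappa} and Cauchy--Schwarz, $\cN\ge n/d$, so negligible errors are harmless. Put
\[
\eps=(n^{-1/3}\log d)^{1/4}+1/\ell,\qquad\nu_0=n^{-1/2}+L^{-3}.
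\]
Then $\eps\to0$ and $L^{3/2}\nu_0\lesssim\eps^6$. Passing to subsequences, we may assume that one of the following two regimes holds for all $n$. The table also defines three parameters.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
&\mu&\delta&\rho\\\hline
\text{A: } q\le2L-\ell\sqrt L&(d\,\E|G|^q)^{1/q}&\eps^{8/3}/q&\eps/\sqrt q\\
\text{B: } q>2L-\ell\sqrt L&n^{1/q}\sqrt{2L}&\ell^2/L&\ell^3/\sqrt L
\end{array}
\]
In both regimes, $\delta\ll\rho\to0$ and $n\delta^2\gg k\ell+\log d+nL^{-5}$.

\subsubsection{Step I: A tilted tail estimate}

Let $a$ be distributed as a column of $X$, and write $Z_u=\ip{a,u}$. For unit vectors $u,v$, define
\[
\Pi_{u,v}(x,s)=\E\big[e^{-sZ_v-s^2/2};\,Z_u>x\big],\qquad\nu_m=\|u\|_m^m+\|v\|_m^m .
\]
Let $D(\beta)=\sum_i(\Lambda(\beta_i)-\beta_i^2/2)$. By \eqref{eq:Lam} and H\"older's inequality,
\begin{equation}\label{eq:D}
|D(\beta)|\lesssim\|\beta\|_3^3,\qquad|D(\beta)-D(\beta')|\lesssim(\|\beta\|_3+\|\beta'\|_3)^2\|\beta-\beta'\|_3 .
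\end{equation}

\begin{lemma}\label{l:tilt}
Let $x,y,s\ge0$, $\beta=yu-sv$ and $T=1+y+s$.
\begin{enumerate}
\item[(a)] If $\Delta:=|\sum_iu_i\Lambda'(\beta_i)-x|+T\nu_3+T^4\nu_6\le c$, then
\[
\E[e^{-sZ_v};Z_u>x]=(1+O(\Delta))\exp\Big(\sum_i\Lambda(\beta_i)-xy+y^2/2\Big)\bP(y).
\]
\item[(b)] If $y=x+s\ip{u,v}$ and $T^2\nu_3\le c$, then $\Pi_{u,v}(x,s)=(1+O(T^2\nu_3))\,e^{D(\beta)}\,\bP(y)$.
\item[(c)] If $|u-v|\le1/(2K)$, then $\Pi_{u,v}(x,s)\le e^{-c(x+s)^2}$.
\end{enumerate}
The same estimates hold with $Z_u\ge x$ in place of $Z_u>x$.
\end{lemma}

\begin{proof}
(a) Tilt the law of $a$ by $e^{\ip{\beta,a}}$, and put $U=Z_u-x$. Since $-sZ_v=\ip{\beta,a}-yZ_u$, the left side equals
\[
\exp\Big(\sum_i\Lambda(\beta_i)-xy\Big)\,\widetilde\E[e^{-yU};U>0].
\]
Under the tilted law the coordinates of $a$ remain independent, and $U$ has mean $O(\Delta)$. By \eqref{eq:Lam} and $\nu_4\le\nu_3^{2/3}\nu_6^{1/3}$, its variance is $1+O(T\nu_3+T^2\nu_4)=1+O(\Delta)$. The third absolute central moments of its summands add up to $O(\nu_3+T^3\nu_6)=O(\Delta/T)$.

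The function $e^{-yt}\one_{t>0}$ has total variation at most $2$. By Berry--Esseen, replacing $U$ by a Gaussian with the same mean and variance costs $O(\Delta/T)$. Replacing that Gaussian by $G$ changes its density by $O(\Delta)e^{-t^2/4}$, and so costs $O(\Delta/(1+y))$. Finally, $\E[e^{-yG};G>0]=e^{y^2/2}\bP(y)\asymp1/(1+y)$.

(b) Here $\ip{u,\beta}=x$ and $\nu_6\le\nu_3^2$, so \eqref{eq:Lam} gives $\Delta\lesssim T^2\nu_3$. Also $|\beta|^2=s^2+2xy-y^2$. Substitute these in (a).

(c) Take $\vartheta=s+x/(2K^2)$. Chernoff's bound gives
\[
\log\Pi_{u,v}(x,s)\le-\frac{s^2}2-\vartheta x+\frac{K^2}2|\vartheta u-sv|^2\le-\frac{s^2}4-\frac{x^2}{4K^2}.\qedhere
\]
\end{proof}

\subsubsection{Step II: The scalar model}

Let $y_\theta(s)=s+\theta s^b$ for $s>0$, so that $\eta_\theta(y_\theta(s))=s$. For $m\in[1,2]$ define
\[
J_m(\theta)=\int_0^\infty ms^{m-1}\bP(y_\theta(s))\,ds=\tfrac12\E|\eta_\theta(G)|^m .
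\]
Since $x\eta_\theta(x)=\eta_\theta(x)^2+\theta|\eta_\theta(x)|^p$, the definitions give
\begin{equation}\label{eq:JJ}
2J_2(\kappa)+2\kappa J_p(\kappa)=n/d,\qquad\cN=2J_2(\kappa)\,d/n .
\end{equation}
Put $W=L^{1/10}$. The \emph{window} of $\theta$ is the set of $s$ with $|y_\theta(s)-\theta|\le W$. On it, $s\le1+W$ and $s^b=1+O(W/\theta)$.

\begin{lemma}\label{l:scalar}
Let $\theta_0=\mu^pn^{1-p}$. In regime A, $\kappa=(1+o(1/q))\theta_0$. In regime B:
\begin{enumerate}
\item[(a)] $\kappa^2=2L+O(\ell^2)$ and $\kappa=(1+O(\ell^2/L))\theta_0$.
\item[(b)] If $\theta^2=2L+O(\ell^6)$, then $J_m(\theta)=e^{-L+O(\ell^6)}$. The complement of the window carries at most a fraction $e^{-W^2/4}$ of $J_m(\theta)$. Moreover, $J_m(\theta)=(1+o(1))e^{-\kappa(\theta-\kappa)}J_m(\kappa)$.
\item[(c)] $2J_p(\kappa)=(1+o(1))n/(d\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Regime A.} We use two standard estimates, valid for $m\ge2$ and $x\ge0$:
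\begin{equation}\label{eq:mom}
\E|G|^m\asymp(m/e)^{m/2},\qquad\E[|G|^m;|G|>\sqrt m+x]\lesssim e^{-x^2/2}\,\E|G|^m .
\end{equation}
For $y>0$, the identity $\eta_\theta(y)=((y-\eta_\theta(y))/\theta)^{q-1}$ gives
\begin{equation}\label{eq:eta}
(1-qy^{q-2}\theta^{1-q})(y/\theta)^{q-1}\le\eta_\theta(y)\le(y/\theta)^{q-1}.
\end{equation}
Note that $\theta_0^{q-1}=e^L\E|G|^q$. Suppose that $\theta^{q-1}\asymp\theta_0^{q-1}$ and $y\le\sqrt q+\ell/10$. Then
\[
qy^{q-2}\theta^{1-q}\lesssim\exp(q/2-L+\ell\sqrt q/10)\to0 .
\]
Hence $\E[G\eta_\theta(G)]=(1+o(1))\theta^{1-q}\E|G|^q$. By monotonicity in $\theta$, we get $\kappa^{q-1}=(1+o(1))\theta_0^{q-1}$.

\emph{Regime B.} Let $\theta^2=2L+O(\sqrt L)$. Then $\theta-(q-1)/\theta\le C\ell$, so for $0<t\le\theta$,
\begin{equation}\label{eq:below}
(1-t/\theta)^{q-1}\varphi(\theta-t)\le\varphi(\theta)\,e^{C\ell t-t^2/2}.
\end{equation}
We also have
\[
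\eta_\theta(\theta-t)\le(1-t/\theta)^{q-1},\qquad\eta_\theta(\theta+t)\le1+t,\qquad
J_m(\theta)\ge\theta^{-m}\bP(\theta+1/\theta)\gtrsim\theta^{-3}\varphi(\theta).
\]
Therefore $J_m(\theta)$ and $\E[G\eta_\theta(G)]$ both equal $\varphi(\theta)e^{O(\ell^2)}$. Since $\theta_0=(2L)^{p/2}$, this proves (a) and the first claim of (b).

The part of $J_m(\theta)$ outside the window is at most
\[
\E\big[\eta_\theta(G)^m;\ G>0,\ |G-\theta|>W\big]+\eta_\theta(\theta-W)^m\,\bP(\theta-W)\lesssim\varphi(\theta)e^{-W^2/3}.
\]
This proves the second claim. On the union of the windows of $\theta$ and $\kappa$, we have $y_\theta-y_\kappa=(\theta-\kappa)(1+O(W/\kappa))$. Between $y_\kappa$ and $y_\theta$, the derivative of $\log\bP$ is $-\kappa+O(W)$. Since $W|\theta-\kappa|\to0$, the third claim follows.

Finally, $s\le1+W$ on the window, so $J_2(\kappa)\lesssim WJ_p(\kappa)=o(\kappa J_p(\kappa))$. Now (c) follows from \eqref{eq:JJ}.
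\end{proof}

\subsubsection{Step III: The geometry of the dual problem}

\begin{lemma}\label{l:geo}
Fix a subspace $\mathcal V\subset\R^n$ of dimension at most $k+1$, all of whose unit vectors satisfy $\|v\|_3^3\lesssim\nu_0$. Let $A$ be an $n\times d'$ matrix with the same entry law as $X$, where $d-k-1\le d'\le d$. Outside a negligible event, $A$ has full rank and the following holds for every unit $v\in\mathcal V$. Each minimizer of
\[
f_v(r)=\|A^\top(v+r)\|_q,\qquad r\perp v,
\]
satisfies $|r|\le\rho$ and $f_v(r)=(1+O(\delta))\mu$.
\end{lemma}

\begin{proof}
The rank statement follows from Fact~\ref{f:mat}(a). Since $f_v$ is convex, it suffices to prove three claims:
\begin{enumerate}
\item[(1)] $f_v(r)\ge(1-C\delta)\mu$ whenever $|r|\le\rho$;
\item[(2)] $(f_v(r)/\mu-1)/\delta\to\infty$, uniformly over $|r|=\rho$;
\item[(3)] $f_v(r)\le(1+C\delta)\mu$ for some $r$ with $|r|\lesssim\delta$.
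\end{enumerate}
For the first two, work on the event of Fact~\ref{f:vc}. Let $\sigma=|v+r|$ and $u=(v+r)/\sigma$. Then $\|u\|_3^3\lesssim\nu_0+\rho^3$.

\emph{Claims (1) and (2) in regime A.} Put $t_1=\sqrt q+\eps^{-1/9}$, so that $t_1^3\|u\|_3^3\lesssim\eps^{8/3}$. Apply Lemma~\ref{l:tilt}(b) with $s=0$ and with both vectors equal to $\pm u$. For $0\le t\le t_1$, this gives
\[
\P(\pm Z_u>t)=(1+O(\eps^{8/3}))\bP(t)\ge L^3e^{-L}.
\]
The last inequality holds because $t_1^2\le2L-\ell\sqrt L/2$. Integrate the counts from Fact~\ref{f:vc} against $qt^{q-1}dt$, and use \eqref{eq:mom}. We obtain $\|A^\top u\|_q^q\ge(1-C\eps^{8/3})\mu^q$. Thus $f_v(r)\ge(1-C\delta)\mu\sqrt{1+|r|^2}$. Both claims follow, since $\rho^2/\delta\to\infty$.

\emph{Claims (1) and (2) in regime B.} Let $\sqrt L\le t\le2\sqrt L$ and $t'=t/\sigma^2$. Since $L\|u\|_3^3\to0$, Lemma~\ref{l:tilt}(b) gives
\[
\P(Z_{v+r}>t)\gtrsim L^{-1/2}\exp\Big(\sum_i\Lambda(t'v_i+t'r_i)-t^2/\sigma^2\Big).
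\]
We have $t'\|v\|_3\to0$. So \eqref{eq:Lam} and $r\perp v$ give
\[
\sum_i\Lambda(t'v_i)=t'^2/2+o(1),\qquad\Big|\sum_i\Lambda'(t'v_i)r_i\Big|\lesssim t'^2\|v\|_4^2|r|=o(|r|).
\]
Using \eqref{eq:breg} and $t'^2/2-t^2/\sigma^2\ge-t^2/2$, we conclude that
\[
\P(Z_{v+r}>t)\gtrsim L^{-1/2}\exp(-t^2/2+ct|r|).
\]
This exceeds $L^3e^{-L}$ when $t^2=2L-10\ell$. If $|r|=\rho$, it does so even when $t^2=2L+c\ell^3$. In each case at least $n$ columns exceed the level $t$, so $f_v(r)\ge n^{1/q}t$. This proves both claims.

\emph{Claim (3).} Fix a unit $v\in\mathcal V$, and let $z^2=2L+10\ell$. Write $A^\top v=g^\flat+g^\sharp$, where $g^\flat$ is obtained by clipping each coordinate to $[-z,z]$. Lemma~\ref{l:tilt}(b) gives
\[
\P(|Z_v|>t)\le(1+C\eps^6)\P(|G|>t)\qquad(t\le3K\sqrt L).
\]
For larger $t$ we use the sub-Gaussian bound $2e^{-t^2/(2K^2)}$. Together these give
\[
\P(|Z_v|>z+t)\lesssim L^{-5}e^{-L}e^{-t^2/(4K^2)}\qquad(t\ge0).
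\]
Hence $\E e^{c|g^\sharp|^2}\le e^{CnL^{-5}}$. So $|g^\sharp|\le\delta\sqrt n$ except with probability $e^{-cn\delta^2}$.

Next, $\|g^\flat\|_q^q/z^q$ is a sum of independent variables with values in $[0,1]$. In regime A, its mean is at most $(1+C\eps^6)\mu^q/z^q$. By \eqref{eq:mom} and the inequality $\alpha\log\alpha-\alpha+1\ge(1-\alpha)^2/2$ for $\alpha=q/z^2\le1$,
\[
\log\frac{\mu^q}{nz^q}\ge L-\frac{z^2}2+\frac{(z^2-q)^2}{4z^2}-C\ge\frac{\ell^2}{10}.
\]
Chernoff's inequality with relative deviation $\eps^3$ now gives $\|g^\flat\|_q\le(1+C\delta)\mu$, except with probability $e^{-n}$. In regime B with $q<\infty$, the mean is at most $ne^{C\ell^2}$, by \eqref{eq:below} with $\theta=z$. Chernoff's inequality gives the same conclusion. For $q=\infty$ the conclusion is immediate.

To absorb $g^\sharp$, apply Fact~\ref{f:mat}(c) to
\[
\mathcal T=\{x\in B_2^{d'}:\|x\|_p\le c_1\sqrt n/\mu\}.
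\]
Clip a standard Gaussian vector at level $z$. The moment bounds above show that the clipped part has expected $\ell_q$ norm at most $2\mu$, and that the remainder has expected length $o(\sqrt n)$. So $\mathcal T$ has Gaussian width at most $3c_1\sqrt n$. Choose $c_1$ small. Except with probability $2e^{-cn}$, every unit vector $x\in\mathcal T$ then has $|Ax|\ge\sqrt n/2$. It follows that $\sqrt n|x|\le2|Ax|+\mu\|x\|_p/c_1$ for all $x$. By duality,
\begin{equation}\label{eq:quot}
\sqrt n\,B_2^{d'}\subset2A^\top B_2^n+(\mu/c_1)B_q^{d'}.
\end{equation}
Hence $g^\sharp=A^\top r_0+e$, with $|r_0|\le2\delta$ and $\|e\|_q\lesssim\delta\mu$. The vector $\tilde v=v-r_0$ satisfies $\|A^\top\tilde v\|_q\le(1+C\delta)\mu$.

Take a union bound over a $\delta$-net of the unit sphere of $\mathcal V$. The net has $e^{O((k+1)\ell)}=e^{o(n\delta^2)}$ points. Outside a negligible event, every unit $v\in\mathcal V$ is therefore within $3\delta$ of such a vector $\tilde v$. Then $r=\tilde v/\ip{\tilde v,v}-v$ proves (3).
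\end{proof}

\subsubsection{Step IV: Removing one column}

Let $X_{-j}$ be $X$ without its $j$-th column. When it has full rank, define the convex function
\[
F_j(\zeta)=\min\Big\{\frac1p\sum_{i\ne j}|w_{*i}+x_i|^p:\ \sum_{i\ne j}x_ia_i=\zeta\Big\}.
\]
Let $\lambda$ be its subgradient of least norm at $\zeta$. To the pair $(\zeta,X_{-j})$ we associate
\[
u=\lambda/|\lambda|,\qquad v=\zeta/|\zeta|,\qquad\theta=n^{-b/2}/|\lambda| .
\]
On $\Omega$, the coordinate $h_j$ minimizes $t\mapsto|w_{*j}+t|^p/p+F_j(\xi-ta_j)$. One subgradient of this function at $t$ is $\psi(w_{*j}+t)-\ip{a_j,\lambda}$, with $\lambda$ evaluated at $\zeta=\xi-ta_j$. Write $t=s/\sqrt n$. Then
\begin{equation}\label{eq:sand}
\begin{aligned}
\sqrt n\,h_j>s&\ \Longrightarrow\ \ip{a_j,u}\ge\theta\,\psi(\sqrt n\,w_{*j}+s),\\
\sqrt n\,h_j<s&\ \Longrightarrow\ \ip{a_j,u}\le\theta\,\psi(\sqrt n\,w_{*j}+s).
\end{aligned}
\end{equation}
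Conditionally on $X$, the law of $\xi-ta_j$ has density
\begin{equation}\label{eq:CM}
\zeta\mapsto\exp\big(-t\ip{a_j,\zeta}-t^2|a_j|^2/2\big)
\end{equation}
with respect to the law of $\xi$.

Call $(\zeta,X_{-j})$ \emph{regular} if $X_{-j}$ has full rank, $\lambda\ne0$, and
\[
|\zeta|^2=(1+o(1))n,\qquad|u-v|=o(1),\qquad\nu_3\lesssim\nu_0+\rho^3,\qquad
\frac\theta\kappa=\begin{cases}1+o(1/q)&\text{in regime A},\\1+O(\ell^6/L)&\text{in regime B}.\end{cases}
\]
The error terms here are deterministic sequences, independent of $j$, that are fixed by the next proof.

\begin{lemma}\label{l:reg}
Let $t_0=4B+n^{-1/3}$. For each $j$ and each $|t|\le t_0$, the pair $(\xi-ta_j,X_{-j})$ is regular outside an event whose probability is negligible, uniformly in $j$ and $t$. Moreover, outside a negligible event,
\[
\|\hw_{S^c}\|_p^p=(1+o(1))\,n^{1-p/2}/\kappa .
\]
\end{lemma}

\begin{proof}
Put $\zeta=\xi-ta_j$ and $S'=S\setminus\{j\}$. Apply Fact~\ref{f:mat}(a) and (b), with $x=\sqrt n/L$, to the matrix with columns $\zeta/\sqrt{1+t^2}$ and $(a_i)_{i\in S'}$. Outside a negligible event, the unit vectors of their span $\mathcal V$ satisfy $\|v\|_3^3\lesssim\nu_0$, and
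\[
|\zeta-X_{S'}x|^2=\big(1+O(1/L+t_0^2)\big)\,n\,(1+|x|^2)\qquad\text{for all }x\in\R^{S'}.
\]
Let $A$ consist of the columns outside $S\cup\{j\}$. It is independent of $\mathcal V$, so Lemma~\ref{l:geo} applies. Write $\|y\|_A=\min\{\|w\|_p:Aw=y\}$. By duality, $\|v\|_A=1/\min f_v$ for unit $v$. Hence $\|y\|_A=(1+O(\delta))|y|/\mu$ on $\mathcal V$.

The value $F_j(\zeta)$ is the minimum of the convex function
\[
\Psi(x)=\tfrac1p\|(w_*)_{S'}+x\|_p^p+\tfrac1p\|\zeta-X_{S'}x\|_A^p .
\]
By Lemma~\ref{l:scalar}, $(\sqrt n/\mu)^p=(1+o(1))n^{1-p/2}/\kappa$. So the first term of $\Psi$ has a subgradient at $0$ of length at most $2B(\sqrt n/\mu)^p$. Put $\gamma=(\delta+1/L+t_0)^{1/3}$, which tends to $0$. For $|x|=\gamma$,
\[
\Psi(x)-\Psi(0)\ge(\sqrt n/\mu)^p\big(c\gamma^2-2B\gamma-C(\delta+1/L+t_0^2)\big)>0 .
\]
Every minimizer $x$ therefore has $|x|<\gamma$.

Fix a minimizer, and put $\zeta'=\zeta-X_{S'}x$ and $v'=\zeta'/|\zeta'|$. Then $|\zeta'|^2=(1+o(1))n$ and $|v'-v|\lesssim\gamma$. The vector $\lambda$ is a subgradient of $\|\cdot\|_A^p/p$ at $\zeta'$. Hence, for some minimizer $r$ of $f_{v'}$,
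\[
\lambda=|\zeta'|^b\,\frac{v'+r}{f_{v'}(r)^p}.
\]
Since $|r|\le\rho$, the bounds on $|u-v|$ and $\nu_3$ follow. We also get $\theta=\theta_0(1+O(\delta+\rho^2)+o(b))$. As $b\le2/q$, Lemma~\ref{l:scalar} gives the bound on $\theta/\kappa$.

The same argument with $t=0$ and no column removed gives $\|\hw_{S^c}\|_p=\|\zeta'\|_A=(1+o(1))\sqrt n/\mu$. This is the last claim.
\end{proof}

\subsubsection{Step V: Coordinates outside the support}

Fix $j\notin S$, and write $a=a_j$ and $H=\sqrt n\,h_j$. Let $s_1=(n^{1/3}\log d)^{1/4}$, so that $\log d\ll s_1^2\ll n^{1/3}$. Let $\cG$ be the set of regular pairs with $||\zeta|^2-n|\le n^{2/3}$.

Take $0<s\le s_1$ and $t=s/\sqrt n$. By Lemma~\ref{l:reg} and Bernstein's inequality, outside a negligible event we have $(\xi-ta,X_{-j})\in\cG$ and $||a|^2-n|\le n^{2/3}$. Under these two conditions, the density \eqref{eq:CM} equals
\[
(1+o(1))\,e^{-s'Z_v-s'^2/2},\qquad\text{where } s'=s|\zeta|/\sqrt n .
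\]
After the change of measure, $a$ is independent of $(\zeta,X_{-j})$. Dropping the condition on $|a|$ then costs at most $e^{Cs_1^2-cn^{1/3}}$ by Cauchy--Schwarz, which is negligible. By \eqref{eq:sand}, and up to negligible errors, $\P(H>s)$ is at most, and $\P(H\ge s)$ is at least,
\[
(1+o(1))\,\E\big[\one_\cG\,\Pi_{u,v}(\theta s^b,s')\big].
\]
Here $u,v,\theta,s'$ are computed from $(\xi,X_{-j})$. In the upper bound, $\Pi$ is defined with $Z_u\ge x$. This affects none of the estimates below. The lower tail of $H$ is treated in the same way, with $(-u,-v)$ in place of $(u,v)$.

By Lemma~\ref{l:tilt}(c), $\P(|H|>s_1)$ is negligible. So for $m\in\{p,2\}$, up to a negligible error,
\begin{equation}\label{eq:Hm}
\E|H|^m=(1+o(1))\,\E\big[\one_\cG(I_m^++I_m^-)\big],\qquad I_m^\pm=\int_0^{s_1}ms^{m-1}\Pi_{\pm u,\pm v}(\theta s^b,s')\,ds .
\end{equation}

Fix a pair in $\cG$, and substitute $\tilde s=s'\ip{u,v}$. This multiplies $s$ by a constant factor $1+o(1)$. The parameter $y$ of Lemma~\ref{l:tilt}(b) becomes $y=y_{\tilde\theta}(\tilde s)$, where $\tilde\theta=(1+o(b))\theta$. Thus $\tilde\theta/\kappa$ obeys the same estimate as $\theta/\kappa$. Also $T\asymp1+y$, and Lemma~\ref{l:tilt}(c) bounds $\Pi$ by $e^{-cy^2}$.

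\paragraph{Regime A.} Let $y_0=\sqrt{q/\eps}$. Then $y_0=o(s_1)$ and $y_0^3\nu_3\to0$. By Lemma~\ref{l:tilt}(b) and \eqref{eq:D}, $\Pi=(1+o(1))\bP(y)$ for $y\le y_0$.

For the remaining range, write $\eta=\eta_{\tilde\theta}$. Since $y_{\tilde\theta}(\alpha s)\ge\alpha^by_{\tilde\theta}(s)$ for $\alpha\ge1$, we have $\eta(y)\le(y/\sqrt q)^{q-1}\eta(\sqrt q)$ for $y\ge\sqrt q$. Integration by parts gives
\[
\int_{y_0}^\infty e^{-cy^2}\,d(\eta(y)^2)\lesssim\eta(\sqrt q)^2e^{-cy_0^2/2}=o\big(\eta(\sqrt q)^2\,\bP(\sqrt q)\big)=o(J_2(\tilde\theta)).
\]
This controls the range $y>y_0$ in both $I_2^\pm$ and $J_2(\tilde\theta)$. Hence $I_2^\pm=(1+o(1))J_2(\tilde\theta)$.

Since $\tilde\theta=(1+o(b))\kappa$, the value $y_{\tilde\theta}(s)$ lies between $y_\kappa((1-o(1))s)$ and $y_\kappa((1+o(1))s)$, uniformly in $s$. So $J_2(\tilde\theta)=(1+o(1))J_2(\kappa)$. As $\P(\cG)\to1$, we obtain $\E H^2=(2+o(1))J_2(\kappa)$.

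\paragraph{Regime B.} Let $y_0=C\sqrt L$, with $C$ so large that the range $y>y_0$ contributes at most $e^{-3L}$ to $I_m^\pm$. For $y\le y_0$ we have $T^2\nu_3\lesssim\ell^9/\sqrt L$. Thus $\Pi=(1+o(1))e^{D}\bP(y)$, where $D=D(\pm(yu-s'v))=O(\ell^9)$.

Since $W^2\gg\ell^9$, Lemma~\ref{l:scalar}(b) shows that only the window of $\tilde\theta$ matters. On it, $y=\kappa+O(W)$ and $s'=O(W)$. By \eqref{eq:D},
\[
D=D(\pm\kappa u)+O(WL\nu_3)=D(\pm\kappa u)+o(1).
\]
Applying Lemma~\ref{l:scalar}(b) once more, we find
\[
I_m^\pm=(1+o(1))\,e^{D(\pm\kappa u)-\kappa(\tilde\theta-\kappa)}J_m(\kappa).
\]
The exponential factor does not depend on $m$. By \eqref{eq:Hm}, up to negligible errors,
\[
\E|H|^m=(2+o(1))\,\mathfrak c\,J_m(\kappa),\qquad m\in\{p,2\}.
\]
The number $\mathfrak c$ is the same for both values of $m$ and, by exchangeability, for all $j\notin S$.

To identify $\mathfrak c$, take $m=p$ and sum over $j\notin S$. By Lemma~\ref{l:reg}, the left sides add up to $(1+o(1))n/\kappa$. By Lemma~\ref{l:scalar}(c), the right sides add up to $(1+o(1))\mathfrak c\,n/\kappa$. Hence $\mathfrak c\to1$, and again $\E H^2=(2+o(1))J_2(\kappa)$.

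In both regimes, summing over $j\notin S$ and using \eqref{eq:JJ} proves the first assertion of the theorem.

\subsubsection{Step VI: Coordinates in the support}

Fix $j\in S$. Write $a=a_j$, $H=\sqrt n\,h_j$ and $\omega=\sqrt n\,w_{*j}$. Realize the standard normal variable as $G=\ip{a,\xi}/|a|$, with $G=\xi_1$ if $a=0$. Put $H^0=\eta_\kappa(\omega+G)-\omega$.

The map $s\mapsto s+\kappa\psi(\omega+s)$ increases with slope at least one and crosses the level $G$ at $H^0$. In particular,
\begin{equation}\label{eq:H0}
|H^0|\le|G|+\kappa|\omega|^b\le|G|+\sqrt n\,B .
\end{equation}

Let $|s|\le s_2:=\sqrt n\,t_0$, and put $t=s/\sqrt n$ and $\zeta=\xi-ta$. Outside a negligible event, $(\zeta,X_{-j})$ is regular and $|a|^2=(1+o(1))n$. In that case
\[
\ip{a,v}=\frac{|a|G-t|a|^2}{|\zeta|}=G-s+o(|G|+|s|).
\]
It remains to control $\ip{a,u-v}$. Let $\gamma_1\to0$ be the bound on $|u-v|$ for regular pairs. When $|a|^2\le2n$, the density \eqref{eq:CM} has second moment at most $e^{2s^2}$. Cauchy--Schwarz and the sub-Gaussian tail bound give
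\[
\P\big(|\ip{a,u-v}|>x,\ (\zeta,X_{-j})\text{ regular},\ |a|^2\le2n\big)\le2\exp\Big(s^2-\frac{x^2}{4K^2\gamma_1^2}\Big).
\]
Take $x=\sqrt{\gamma_1}(1+|s|)$. Multiply the inequalities in \eqref{eq:sand} by $\kappa/\theta=1+o(1)$, and use the slope bound above. For a deterministic $\gamma\to0$, we obtain
\[
H>s\ \Longrightarrow\ s\le H^0+\gamma(1+|G|+|s|),\qquad H<s\ \Longrightarrow\ s\ge H^0-\gamma(1+|G|+|s|).
\]
These implications hold outside an event of probability $2e^{-c(1+|s|)^2/\gamma_1}$ plus a negligible term.

Taking $s=\pm s_2$ and using \eqref{eq:H0} shows that $\P(|H|>s_2)$ is negligible. So is $\P(|H^0|>s_2/2)$. Now integrate the two tail comparisons against $2|s|\,ds$. The exceptional probabilities contribute $o(1)$, and we get
\[
\|H\|_{L_2}=(1+o(1))\|H^0\|_{L_2}+o(1),
\]
uniformly in $j$. Hence $\E H^2=(1+o(1))\E(H^0)^2+o(1)$. Summing over $S$ completes the proof. \qed

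\subsection{Proofs of Corollaries~\ref{c:noise} and~\ref{c:signal}}

\begin{proof}[Proof of Corollary~\ref{c:noise}]
(i) By Lemma~\ref{l:scalar}, $\kappa^{q-1}=(1+o(1))e^L\E|G|^q$. For $y\le\sqrt{2q}+\ell$,
\[
qy^{q-2}\kappa^{1-q}\lesssim\exp\big(\tfrac q2\log(2e)+\ell\sqrt q-L\big)\to0 .
\]
So \eqref{eq:mom} and \eqref{eq:eta} give $\E\eta_\kappa(G)^2=(1+o(1))\kappa^{2-2q}\E|G|^{2q-2}$. Both formulas follow, the second by \eqref{eq:mom}.

(ii) In either regime, Lemma~\ref{l:scalar} gives $\kappa^2=(1+o(1))\alpha e^{2/\alpha-1}L$. Since $\alpha\ge\alpha_0$, we have $2q-2\ge(1-o(1))\kappa^2$. For $0<y\le\kappa$, it follows that
\[
\eta_\kappa(y)^2\varphi(y)\le(y/\kappa)^{2q-2}\varphi(y)\le\varphi(\kappa)e^{o(L)}.
\]
For $y>\kappa$ use $\eta_\kappa(y)\le y$. In the other direction, $J_2(\kappa)\ge\kappa^{-2}\bP(\kappa+1/\kappa)$. Thus $\cN=e^{L-\kappa^2/2+o(L)}$.

(iii) Put $\kappa_1=\kappa^{1-b}$ and $\gamma=2/\alpha<1$. Then $\kappa_1/\kappa\to1$ and $b\kappa_1^2\to\gamma$. For each $x>0$,
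\[
\frac{\bP(y_\kappa(x/\kappa))}{\bP(\kappa_1)}=\frac{\bP(x/\kappa+\kappa_1x^b)}{\bP(\kappa_1)}\to x^{-\gamma}e^{-x}.
\]
Since $y\le\varphi(y)/\bP(y)\le y+1$ for $y\ge0$, this ratio is at most $x^{-(1+\gamma)/2}$ for $x\le1$ and at most $e^{-x/2}$ for $x\ge1$. Dominated convergence gives
\[
J_m(\kappa)=(1+o(1))\,m\kappa^{-m}\,\Gamma(m-\gamma)\,\bP(\kappa_1),\qquad m\in\{p,2\}.
\]
By \eqref{eq:JJ}, $\cN=J_2/(J_2+\kappa J_p)=(2+o(1))(1-\gamma)/\kappa^2$. Finally, $\kappa^2=(2+o(1))L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:signal}]
Use the notation of Step VI. Lemma~\ref{l:scalar} implies that $\kappa\to\infty$. The hypothesis therefore gives $|\omega|\to\infty$ and $1\ll\kappa|\omega|^b\ll|\omega|$. By \eqref{eq:H0}, $H^0/\omega\to0$ in probability. So $H^0=G-\kappa\psi(\omega+H^0)$ with probability tending to one, and $H^0/(\kappa\psi(\omega))\to-1$ in probability. The bound \eqref{eq:H0} upgrades this to convergence in $L_2$. Thus $\cS=(1+o(1))B^2$, and $k/n\lesssim B^2/\kappa^2$. For (i) and (ii), insert the values of $\kappa$ and $\cN$ from Lemma~\ref{l:scalar} and Corollary~\ref{c:noise}.
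\end{proof}

\subsection{Proof of Theorem~\ref{t:bp}}

For Rademacher entries, every interpolator satisfies $\|w\|_1\ge\|\xi\|_\infty$. The linear program has a solution with at most $n$ nonzero entries, and any such solution has $|\hw|^2\ge\|\xi\|_\infty^2/n$. Since $\E\|\xi\|_\infty^2=(2+o(1))\log n$, the second assertion follows.

For the first assertion, Theorem~\ref{t:main} and Corollary~\ref{c:noise} allow us to assume that $L\ge n^{1/4}$. The tails at this scale are no longer Gaussian, so we work with $\Lambda$ itself. Put $z=\sqrt{2L}$ and $R=\log^2n$.

\subsubsection{Step I: A dual certificate}

With probability $1-O(n^{-10})$, we have $|\xi|^2=(1+o(1))n$ and $\|\xi\|_\infty\lesssim\sqrt{\log n}$. Condition on such a $\xi$, and put $\bar\xi=\xi/|\xi|$. The assumption on $d$ gives $z\|\bar\xi\|_\infty\to0$.

By \eqref{eq:Lam} and continuity, there are $\tau=(1+o(1))z$ and $\beta^0\in\R^n$ such that
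\[
\Lambda'(\beta_i^0)=\tau\bar\xi_i,\qquad x_0-\sum_i\Lambda(\beta_i^0)=L,\qquad\text{where }x_0=\tau\ip{\beta^0,\bar\xi}.
\]
They satisfy $\beta_i^0=(1+o(1))z\bar\xi_i$ and $x_0=(1+o(1))z^2$. By symmetry and Chernoff's inequality, $\P(|\ip{a,\beta^0}|>x_0+t)\le2e^{-L-t}$. So $\|X^\top\beta^0\|_\infty\le x_0+11\log n$ with probability at least $1-2n^{-10}$.

Let $\cE$ be the intersection of these events with $\Omega$, with the event of Fact~\ref{f:vc}, and with $\{\max_j|a_j|^2\le2n\}$. Then $\P(\cE^c)=O(n^{-10})$, and every $X_{-j}$ has full rank on $\cE$. By \eqref{eq:crude}, the event $\Omega\setminus\cE$ contributes $O(n^{-4})$ to the expectations of $\|\hw\|_1$ and $|\hw|^2$.

\subsubsection{Step II: Locating the dual solutions}

Let $r\perp\xi$ with $|r|\le R$, and put $\beta=\beta^0+r$ and $u=\beta/|\beta|$. Then $|\beta|=(1+o(1))z$, and
\begin{equation}\label{eq:flat}
z\|u\|_3^3+z^4\|u\|_6^6=o(1).
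\end{equation}
For any unit vector satisfying \eqref{eq:flat} and any $x=(1+o(1))z$, \eqref{eq:Lam} shows that the equation
\begin{equation}\label{eq:saddle}
\sum_iu_i\Lambda'(yu_i)=x
\end{equation}
has a solution $y=(1+o(1))z$.

Take $x=(x_0+t)/|\beta|$ with $|t|\le R$, and write $yu=\vartheta\beta$, where $\vartheta=1+o(1)$. The vector $r$ is orthogonal to $\xi$, and $\beta^0$ makes an angle $o(1)$ with $\xi$. Hence $|\vartheta\beta-\beta^0|\ge|r|/2$. Apply Lemma~\ref{l:tilt}(a) with $s=0$ and $v=u$, followed by \eqref{eq:breg} at $\alpha=\beta^0$:
\[
\P(\ip{a,\beta}>x_0+t)\gtrsim\frac1z\exp\Big(\sum_i\Lambda(\vartheta\beta_i)-\vartheta(x_0+t)\Big)\gtrsim\frac1z\exp(-L-\vartheta t+c|r|).
\]
By Fact~\ref{f:vc}, on $\cE$ the following holds for $A=X$ and for every $A=X_{-j}$:
\[
\|A^\top(\beta^0+r)\|_\infty\ge\begin{cases}x_0-C\log n&\text{if }|r|\le R,\\x_0+cR&\text{if }|r|=R.\end{cases}
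\]

Now let $\zeta$ be any vector with $|\zeta-\xi|\le30(\log n)/z$. Since $z\le\sqrt n$, for $|r|\le R$ we have
\[
\ip{\beta^0+r,\zeta}=\big(1+O(\log n/x_0)\big)\ip{\beta^0,\xi}.
\]
Consider the cone generated by $\{\beta^0+r:r\perp\xi,\ |r|\le R\}$. The ratio $\ip{\lambda,\zeta}/\|A^\top\lambda\|_\infty$ is larger at $\beta^0$ than at any nonzero boundary point of this cone. Its positive superlevel sets are convex, so all its maximizers lie in the cone. Every dual solution therefore has the form
\[
\lambda=(1+o(1))\,\frac{\beta^0+r}{x_0},\qquad|r|\le R .
\]
With $A=X$ and $\zeta=\xi$, this gives $\|\hw\|_1=(1+o(1))\sqrt n/z$ on $\cE$.

Let $\cG$ now denote the set of pairs $(\zeta,X_{-j})$ of full rank for which $u=\lambda/|\lambda|$ and $v=\zeta/|\zeta|$ both satisfy \eqref{eq:flat}, and
\[
|u-v|=o(1),\qquad1/|\lambda|=(1+o(1))z,\qquad|\zeta|^2=(1+o(1))n .
\]
As before, the error terms are suitable deterministic sequences. Put $s_1=20(\log n)/z$. We have shown that, on $\cE$, the pair $(\xi-sa_j/\sqrt n,X_{-j})$ belongs to $\cG$ for all $j$ and all $|s|\le s_1$.

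\subsubsection{Step III: The tail of a coordinate}

Fix a pair in $\cG$. Let $x=1/|\lambda|$, let $y$ solve \eqref{eq:saddle}, and put $Q=\P_a(Z_u>x)$. For $0\le s\le s_1$, write $s'=s|\zeta|/\sqrt n$. By \eqref{eq:Lam} and \eqref{eq:flat},
\[
\sum_iu_i\Lambda'(yu_i-s'v_i)=x+O(s_1),\qquad\sum_i\big[\Lambda(yu_i-s'v_i)-\Lambda(yu_i)\big]=-(1+o(1))zs .
\]
Since $s_1\to0$, we may apply Lemma~\ref{l:tilt}(a) both at $s'$ and at $0$. Dividing the two results gives
\[
\E_a[e^{-s'Z_v};Z_u>x]=(1+o(1))\,Q\,e^{-(1+o(1))zs},
\]
and the same holds with $Z_u\ge x$.

Let $\mathfrak c=\E[Q\one_\cG]$, evaluated at $(\xi,X_{-j})$, and let $H=\sqrt n\,\hw_j\one_\Omega$. We use \eqref{eq:sand} and \eqref{eq:CM}. The factor $e^{-t^2|a|^2/2}$ is at most $1$, and it is $1-o(1)$ when $|a|^2\le2n$. The complementary event costs $e^{-cn}$. By symmetry, both tails of $H$ obey the same bounds. For $0<s\le s_1$, we obtain
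\[
\P(|H|>s,\ \cE)\le(2+o(1))\,\mathfrak c\,e^{-(1+o(1))zs},\qquad
\P(|H|\ge s)\ge(2+o(1))\,\mathfrak c\,e^{-(1+o(1))zs}-e^{-cn}.
\]

Integrate the lower bound, sum over $j$, and compare with $\E[\|\hw\|_1\one_\Omega]=(1+o(1))\sqrt n/z$. This gives $2d\mathfrak c\le(1+o(1))n$. Consequently $\P(|H|>s_1,\ \cE)\lesssim n^{-18}/d$. Since $|H|\le3n$ on $\cE$, the range $|H|>s_1$ may be ignored. The upper bound and the same comparison now give $2d\mathfrak c=(1+o(1))n$. Finally,
\[
\E\big[|\hw|^2\one_\Omega\big]=(1+o(1))\,\frac dn\cdot2\mathfrak c\int_0^\infty2se^{-zs}\,ds=\frac{2+o(1)}{z^2}=\frac{1+o(1)}{L}.
\]
This completes the proof. \qed

\end{document}
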